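\documentclass[aps,prd,nofootinbib,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\newcommand*{\diff}{\mathop{}\!\mathrm{d}}

\begin{document}

\title{On the curvature and the size of the black-to-white hole tunneling region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent
We determine how small the curvature can be in the tunneling region of the black-to-white hole spacetime of Han, Rovelli and Soltani. The interpolating metric originally proposed for this region has a curvature singularity. We replace it with a smooth one, whose polynomial curvature invariants stay bounded as the bounce time $\cal T$ grows and can be kept Planckian uniformly in the mass. We compute in closed form the least radial curvature that a spherically symmetric interpolation can have for large $\cal T$. It is approached by joining a de Sitter and an anti-de Sitter patch. Bounded curvature forces the region to be large. The integral of the Euler density is the same for all interpolations, symmetric or not, and grows as $32\pi\kappa_-{\cal T}$, where $\kappa_-$ is the surface gravity of the inner horizon. The four-volume must therefore grow at least linearly in $\cal T$. Our metric has this rate of growth.
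\end{abstract}

\maketitle

\section{Introduction}

Classical general relativity describes how a black hole forms, but not how it ends. In one scenario suggested by quantum gravity, the collapsing matter bounces at high density and the horizon later tunnels into the horizon of a white hole \cite{Planck,HR,remnants,End}. The tunneling is supposed to be confined to a compact region, surrounded by a solution of the effective field equations.

Han, Rovelli and Soltani \cite{HRS} gave this scenario a precise geometry. They start from the quantum-corrected Oppenheimer-Snyder collapse \cite{Kelly,Lewandowski}, which has an inner and an outer horizon. By cutting and gluing, they obtain a spacetime with one asymptotic region, an arbitrary bounce time $\cal T$, and a missing diamond $\cal B$. Their main claim is that $\cal B$ can be filled with a regular Lorentzian metric. They do not estimate the curvature of this metric, and they leave the size of $\cal B$ open. Both matter, since the boundary of $\cal B$ is the input for spin foam calculations of the transition amplitude \cite{HQZ}.

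The existence question itself has to be reopened. The formula given in \cite{HRS} for the interior of $\cal B$ has a curvature singularity (Appendix A). The construction outside $\cal B$ is unaffected, and we take it as given. We prove that smooth fillings exist for all values of its parameters, and then study all of them at once. As in \cite{HRS}, we neglect Hawking radiation and impose no field equation inside $\cal B$.

Our main result concerns the curvature $K$ of the time-radius plane, which measures the radial tidal force. Let $\Lambda_{\min}$ be the infimum of $\sup_{\cal B}|K|$ over all smooth spherical fillings. For all sufficiently long bounces we show that
\be
\max\{\Lambda_0,(1-e^{-\Theta/6})\Lambda_*\}\le\Lambda_{\min}\le\max\{\Lambda_0,\Lambda_*\}.
\label{main}
\ee
Here $\Lambda_0$ is the largest value of $|K|$ on the boundary of $\cal B$, the threshold $\Lambda_*$ is an explicit function of the corners of $\cal B$, and $\Theta=\kappa_-{\cal T}+O(1)$. The two sides agree up to an error that is exponentially small in $\cal T$. The fillings that give the upper bound have all polynomial curvature invariants bounded independently of $\cal T$. We also show that, at bounded curvature, the proper duration and the four-volume of $\cal B$ grow at least linearly in $\cal T$. The volume bound requires no symmetry.

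Smooth black-to-white hole metrics have been written in \cite{Hergott,Borissova}, and a semiclassical mechanism for the transition is studied in \cite{Arrechea}. These works do not address the filling of a given compact region in a given exterior. The closest statement to our lower bound that we know is the argument of \cite{Borissova} that an instantaneous transition needs an unbounded violation of the null convergence condition. Two known facts lie behind the growth with $\cal T$: a bounce time can enter the boundary data as a boost angle \cite{CD}, and a long-lived inner horizon accumulates an exponential blueshift \cite{inflation}. Our building blocks are also familiar. They are de Sitter interiors of limiting curvature \cite{FMM}, solutions of two-dimensional dilaton gravity \cite{JT}, and crossing null shells \cite{DTR}.

Section~\ref{s:boundary} reduces the boundary of $\cal B$ to three numbers. Section~\ref{s:threshold} proves the lower bound in eq.~\eqref{main} and Section~\ref{s:metric} the upper bound. Section~\ref{s:size} deals with the size of $\cal B$. We discuss the meaning of the bounds in Section~\ref{s:physics} and the horizons in Section~\ref{s:horizons}.

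\section{The boundary}
\label{s:boundary}

We set Newton's constant and the speed of light to one. Outside the star and outside $\cal B$, the metric of \cite{HRS} is locally
\be
\begin{split}
\diff s^2&=-F\diff t^2+\frac{\diff r^2}{F}+r^2\diff\Omega^2,\\
F(r)&=1-\frac{2m}{r}+\frac{Am^2}{r^4},
\end{split}
\label{ext}
\ee
where $A$ is of the order of the Planck area. We take $m^2\ge A$. Then $F$ has two simple zeros $r_-\le m$ and $r_+>3m/2$, with surface gravities $\kappa_\pm=|F'(r_\pm)|/2$. The star bounces at $r_b=(Am/2)^{1/3}$. We have $F<1$ for $r>r_b$, and $F$ increases for $r>r_+$.

The diamond $\cal B$ has four null edges. Its corners are an inner sphere $\alpha$, an outer sphere $\beta$, and past and future spheres $\sigma_L$ and $\sigma_U$ of equal radius, with
\be
r_b<r_\alpha<r_-<r_+<r_\sigma<r_\beta .
\ee
The edge $\sigma_L\alpha$ is ingoing and crosses both black horizons. The edge $\alpha\sigma_U$ is its time reverse. The two edges through $\beta$ lie in the static exterior. We write $F_\alpha,F_\sigma,F_\beta$ for the values of $F$ at the corners. All three are positive.

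With $\diff r_*=\diff r/F$, the advanced times of $\alpha$ and $\beta$, counted from the formation of the hole, satisfy \cite{HRS}
\be
\begin{split}
v_\alpha&=r_*(r_\alpha)+\mathrm{const},\\
v_\beta-v_\alpha&=2r_*(r_\beta)-2r_*(r_\sigma).
\end{split}
\ee
By a \emph{long bounce} we mean the limit $r_\alpha\to r_-$ at fixed $m,r_\sigma,r_\beta$. It describes an old black hole whose transition lasts a fixed time as seen from outside. The symbol $O(1)$ in the main text refers to this limit. The bounce time\footnote{In \cite{HRS}, ${\cal T}=-4m\ln\delta$, where $v_\beta=r_*(r_\beta)-r_*(r_++\delta)$. We replace $4m$ by $1/\kappa_+$, a relative change of order $A/m^2$.} is ${\cal T}=2v_\beta+O(1)$. Since $r_*$ diverges logarithmically at $r_-$,
\be
\ln(1/F_\alpha)=\kappa_-{\cal T}+O(1).
\label{Falpha}
\ee

A \emph{filling} is a compact Lorentzian geometry that replaces $\cal B$ and joins smoothly to the rest of the spacetime. We call it \emph{spherical} if it has the form
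\be
\diff s^2=g(u,v)\diff u\diff v+r^2(u,v)\diff\Omega^2,\qquad g>0,
\label{null}
\ee
on a square $[0,D]^2$. As in \cite{HRS}, $v$ increases towards the future and $u$ towards the past. The corners are $\alpha=(0,0)$, $\sigma_L=(D,0)$, $\sigma_U=(0,D)$ and $\beta=(D,D)$. The area element of the square is $\diff\mu=\frac12g\diff u\diff v$.

Let $\phi=\ln g$, $f=|\nabla r|^2=4r_ur_v/g$ and $r_{;uu}=r_{uu}-\phi_ur_u$, and define $r_{;vv}$ likewise. The curvature is described by
\be
\begin{aligned}
K&=-\frac{2\phi_{uv}}{g},& P&=\frac{1-f}{r^2},\\
Q&=\frac{2r_{uv}}{gr},& N&=\frac{4r_{;uu}r_{;vv}}{g^2r^2}.
\end{aligned}
\label{KPQN}
\ee
In a null frame the components of the Riemann tensor are $K,P,Q$ and the two factors of $N$. These two factors have opposite boost weights. Hence every scalar polynomial in the Riemann tensor is a polynomial in $K,P,Q,N$. For instance, the Kretschmann scalar is $4K^2+4P^2+16(Q^2+N)$, and the Euler density is
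\be
\begin{split}
{\cal G}&=R_{abcd}R^{abcd}-4R_{ab}R^{ab}+R^2\\
&=8KP+16(Q^2-N).
\end{split}
\label{G}
\ee

A static metric of the form \eqref{ext}, with any function $f(r)$ in place of $F$, has
\be
K=-\frac{f''}2,\qquad Q=\frac{f'}{2r},\qquad r_{;uu}=r_{;vv}=0.
\label{static}
\ee
The last equations say that $r$ is an affine parameter on radial light rays. Equivalently, $r_u/g$ is constant along ingoing rays and $r_v/g$ along outgoing ones. In particular $r$ is affine along the edges of every spherical filling.

Consider now any null rectangle and one of its corners. Choose null coordinates $\xi,\eta\in[0,1]$ that vanish at the corner and are affine along the two edges through it. In these coordinates $|g|$ is constant on the two edges, and we write its value as $4/\theta$. The number $\theta$ is an invariant of the corner. In general coordinates it is
\be
\theta=\frac{4\,g(\mathrm{corner})}{\int g\diff u\,\int g\diff v},
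\label{theta}
\ee
where the integrals run along the two edges. Shortening the edges to affine fractions $x$ and $y$ multiplies $\theta$ by $1/xy$. If $r$ is affine on the edges, $\theta$ is the value of $f$ at the corner divided by the two increments of $r$. The corners of $\cal B$ therefore have
\be
\begin{gathered}
\theta_\alpha=\frac{F_\alpha}{(r_\sigma-r_\alpha)^2},\qquad
\theta_\beta=\frac{F_\beta}{(r_\beta-r_\sigma)^2},\\
\theta_\sigma=\frac{F_\sigma}{(r_\sigma-r_\alpha)(r_\beta-r_\sigma)}.
\end{gathered}
\ee

These numbers fix the total curvature. Indeed $K\diff\mu=-\phi_{uv}\diff u\diff v$ integrates to an alternating sum of corner values of $\phi$, and the edge integrals in eq.~\eqref{theta} cancel in this sum. Every spherical filling thus satisfies
\be
\int_{\cal B}K\diff\mu=\ln\frac{\theta_\sigma^2}{\theta_\alpha\theta_\beta}
=\ln\frac{F_\sigma^2}{F_\alpha F_\beta}\equiv\Theta .
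\label{total}
\ee
This is the Lorentzian Gauss-Bonnet formula for a null quadrilateral. By eq.~\eqref{Falpha}, $\Theta=\kappa_-{\cal T}+O(1)$.

\section{The curvature threshold}
\label{s:threshold}

Every radius between $r_\alpha$ and $r_\beta$ occurs on the boundary of $\cal B$. So $\sup|K|$ is at least
\be
\Lambda_0=\max_{r_\alpha\le r\le r_\beta}\tfrac12|F''(r)| .
\ee
There is a second obstruction. Eq.~\eqref{total} requires a large area when the curvature is bounded, but the corners may not leave room for it.

Take a null rectangle on which $|K|\le\Lambda$, and use the coordinates $\xi,\eta$ of one of its corners, with $\phi=\ln|g|$. Integrating the definition of $K$ gives
\be
\big|\phi(\xi,\eta)-\ln(4/\theta)\big|\le\Lambda\,a(\xi,\eta),
\label{integral}
\ee
where $a=\frac12\int_0^\xi\!\int_0^\eta e^\phi$ is the area of $[0,\xi]\times[0,\eta]$.

Suppose $\theta>\Lambda$. The anti-de Sitter solution
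\be
\bar\phi=\ln(4/\theta)-2\ln(1-\Lambda\xi\eta/\theta)
\ee
is regular on the rectangle and obeys $\bar\phi=\ln(4/\theta)+\frac\Lambda2\iint e^{\bar\phi}$. Subtract this from the upper bound in eq.~\eqref{integral}. The positive part of $\phi-\bar\phi$ is then at most a constant times its own double integral, and iterating shows that it vanishes. Hence $\phi\le\bar\phi$, and
\be
\Lambda\cdot\mathrm{Area}\le-2\ln(1-\Lambda/\theta).
\label{area}
\ee
One corner with $\theta>\Lambda$ is enough to bound the area of the whole rectangle.

We apply this to three rectangles that cover $\cal B$. Fix $x\in(0,1)$. On each of the two edges through $\beta$, mark the point at affine fraction $x$ from $\beta$. Call these points $(D,v_1)$ and $(u_1,D)$. The rectangles $\{v\le v_1\}$ and $\{u\le u_1\}$ have corners at $\sigma_L$ and $\sigma_U$ with invariant $\theta_\sigma/(1-x)$. The rectangle $\{u\ge u_1,\,v\ge v_1\}$ has a corner at $\beta$ with invariant $\theta_\beta/x^2$. There is a unique $x=x_*$ for which these are equal, and their common value is
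\be
\Lambda_*=\frac14\Big(\sqrt{\theta_\beta}+\sqrt{\theta_\beta+4\theta_\sigma}\Big)^2 .
\label{Lstar}
\ee
This has a finite limit for a long bounce, because $\theta_\alpha$ does not appear in it.

If $\Lambda=\sup|K|$ is smaller than $\Lambda_*$, eqs.~\eqref{total} and \eqref{area} give
\be
\Theta\le\Lambda\cdot\mathrm{Area}({\cal B})\le-6\ln(1-\Lambda/\Lambda_*).
\label{maxT}
\ee
In all cases, then,
\be
\sup_{\cal B}|K|\ge(1-e^{-\Theta/6})\,\Lambda_* .
\ee
This proves the lower bound in eq.~\eqref{main}, for all values of the parameters.

\section{A smooth metric in the $\cal B$ region}
\label{s:metric}

Call a smooth pair $(g,r)$ on the square \emph{admissible} if $r$ is affine along the four edges, and $r$ and $f$ have at the corners the values required by the exterior. Appendix B shows that an admissible pair can be turned into a filling by changing it in arbitrarily thin layers along the edges.

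This already settles existence for all parameters. Choose any smooth positive $g$ that equals $\theta/4$ at each corner and has unit integral along each edge. Then choose any smooth positive $r$ that is affine on the edges and has the right corner values. By eq.~\eqref{theta}, the pair is admissible.

To control the curvature we need a better choice. Assume
\be
F_\alpha<F_\sigma,\qquad\theta_\alpha<\theta_\beta,
\label{long}
\ee
as is the case for all sufficiently long bounces. The argument of the last section suggests positive curvature near $\sigma_L$ and $\sigma_U$, and negative curvature near $\beta$.

Fix $x\in(0,1)$ and set $r_c=r_\beta-x(r_\beta-r_\sigma)$. Let
\be
f_1(r)=(r_c-r)\,\ell(r),
\ee
where $\ell$ is the polynomial of degree one for which $f_1(r_\alpha)=F_\alpha$ and $f_1(r_\sigma)=F_\sigma$. By eq.~\eqref{static}, the static metric defined by $f_1$ has constant $K$, equal to the slope $k$ of $\ell$:
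\be
k=\frac1{r_\sigma-r_\alpha}\Big(\frac{F_\sigma}{r_c-r_\sigma}-\frac{F_\alpha}{r_c-r_\alpha}\Big).
\ee
By eq.~\eqref{long},
\be
0<k<\bar k\equiv\frac{\theta_\sigma}{1-x}.
\label{k}
\ee
The time-radius plane is thus a de Sitter space, with a cosmological horizon at $r_c$. Put this metric on the square by setting
\be
g=f_1(r),\qquad\frac{u+v}2=\rho(r)\equiv\int_{r_\alpha}^r\frac{\diff r}{f_1},
\ee
with $D=2\rho(r_\sigma)$. It has the required values of $r$ and $f$ at $\alpha$, $\sigma_L$ and $\sigma_U$. Only the corner $\beta$ is wrong.

We correct this by replacing a smaller square $[c,D]^2$. Its inner corner has a radius $r_0$ and its past and future corners have a radius $r_1$, given by
\be
\rho(r_0)=c,\qquad\rho(r_1)=(c+D)/2 .
\ee
Choose $c$ so that
\be
\frac{f_1(r_0)}{(r_1-r_0)^2}=\frac{F_\beta}{(r_\beta-r_1)^2}\equiv\vartheta .
\label{closure}
\ee
Such a $c\in(0,D)$ exists. At $c=0$ the two sides are $\theta_\alpha<\theta_\beta$, while for $c\to D$ the left side diverges and the right side stays bounded. Since $r_\sigma<r_1<r_c$, we have $\theta_\beta<\vartheta<\theta_\beta/x^2$. Define
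\be
\begin{split}
f_2(r)&=\vartheta\,(r-r_1)^2+\vartheta'(r-r_0)(r_\beta-r),\\
\vartheta'&=\frac{f_1(r_1)}{(r_1-r_0)(r_\beta-r_1)} .
\end{split}
\ee
This function is positive on $[r_0,r_\beta]$. It equals $f_1$ at $r_0$ and $r_1$, and it equals $F_\beta$ at $r_\beta$.

The static metric defined by $f_2$ contains a null square with corner radii $r_0,r_1,r_1,r_\beta$. The condition for this is
\be
\int_{r_0}^{r_1}\frac{\diff r}{f_2}=\int_{r_1}^{r_\beta}\frac{\diff r}{f_2}.
\ee
To check it, let $p=r_\beta-r_1$, $q=r_1-r_0$ and $z=1/(r-r_1)$. The integrand becomes $|\diff z|/[\vartheta+\vartheta'(pz-1)(qz+1)]$, and the two ranges become $z\le-1/q$ and $z\ge1/p$. Reflection about the midpoint of $-1/q$ and $1/p$ preserves the integrand and exchanges the ranges.

Choose null coordinates on this square so that it occupies $[c,D]^2$ and $r$ is continuous across $u=c$ and $v=c$. At $(c,c)$ the quantities $r_u,r_v,f$ agree on the two sides, so $g$ agrees too. Since $r$ is affine along the two seams, $g$ is then continuous across both. At $(D,c)$ the quantities $r_u,g,f$ agree, and therefore so does $r_v$. Hence $r$ is affine along the whole edge $u=D$, and likewise along $v=D$. The resulting pair is admissible, except that it is only continuous at the seams.

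The small square has constant curvature $K_2=\vartheta'-\vartheta>-\theta_\beta/x^2$. The difference $f_2-f_1$ vanishes at $r_0$ and $r_1$, and it is positive at $r_\beta$ because $f_1(r_\beta)<0$. Its leading coefficient $k-K_2$ is therefore positive. Altogether,
\be
-\frac{\theta_\beta}{x^2}<K_2<k<\frac{\theta_\sigma}{1-x}.
\label{Kbound}
\ee
For $x=x_*$, both patches have $|K|<\Lambda_*$.

In Appendix B we smooth the seams and the edges. For any $\epsilon>0$ this can be done so that $|N|<\epsilon$ everywhere, while $K$, $P$ and $Q$ each stay within $\epsilon$ of the interval spanned by their values in the two patches and on the exterior boundary. The result is a smooth filling with
\be
\sup_{\cal B}|K|\le\max\{\Lambda_0,\Lambda_*\}+\epsilon .
\ee
This completes the proof of eq.~\eqref{main}.

The other invariants are bounded as well. On $[r_\alpha,r_c]$, both $k(r_c-r)$ and $\ell(r)$ lie between $0$ and $\bar kr_\beta$, and $f_1'$ is their difference. By Rolle's theorem $f_2'=f_1'$ somewhere in $(r_0,r_1)$. So
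\be
|f_1'|\le\bar kr_\beta,\qquad|f_2'|\le\bar kr_\beta+2|K_2|(r_\beta-r_0).
\label{fprime}
\ee
Let $M$ be the supremum of $|f_i'|/r$ over the two patches. Integrating from $F_\alpha<1$ gives $0<f_i\le1+Mr^2/2$, so that
\be
|Q|\le M/2,\qquad|P|\le r_b^{-2}+M/2 .
\label{PQ}
\ee
By eqs.~\eqref{Kbound} and \eqref{fprime}, $M$ stays bounded for a long bounce. Thus \emph{every polynomial curvature invariant of the filling is bounded independently of $\cal T$}.

The bound can also be made independent of the mass. In addition to eq.~\eqref{long}, suppose that
\be
r_\beta\le3m,\qquad\theta_\beta\le1/A,
\label{Planck}
\ee
and take $x=1/2$. We have $r_\sigma-r_\alpha>m/2$ and
\be
\frac{F_\sigma}{r_\beta-r_\sigma}<\sqrt{F_\beta\theta_\beta}<\frac1{\sqrt A}.
\ee
Hence $\bar k\le4/(m\sqrt A)$, $\bar kr_\beta\le12/\sqrt A$, and $|K|\le4/A$ in both patches. Also $r\ge r_b\ge2^{-1/3}\sqrt A$.

If $r_0\ge m/2$, then $(r_\beta-r_0)/r_0\le5$, and eq.~\eqref{fprime} gives $M\le56/A$. If $r_0<m/2$, then $r_1-r_0>m$ and $f_1(r_0)\le\bar kr_\beta^2$, so eq.~\eqref{closure} gives $\vartheta\le9\bar k$. In this case $|K_2|\le9\bar k$, $|f_2'|\le19\bar kr_\beta$ and $M\le300/A$.

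In the exterior, with $y=Am/r^3\le2$, the quantities $AK$, $AP$ and $AQ$ are $2y-10y^2$, $2y-y^2$ and $y-2y^2$. None exceeds $36$ in absolute value. With eq.~\eqref{PQ}, the smooth filling therefore satisfies
\be
|K|,\ |P|,\ |Q|,\ |N|^{1/2}\le200/A
\label{uniform}
\ee
for every mass and every bounce time allowed by eqs.~\eqref{long} and \eqref{Planck}. We have not optimized the constant.

\section{The size of the $\cal B$ region}
\label{s:size}

In a spherical filling with $|K|\le\Lambda$, eq.~\eqref{total} gives at once
\be
\mathrm{Area}({\cal B})\ge\Theta/\Lambda .
\label{minarea}
\ee
Such a filling is also long in time. Suppose $\theta_\alpha<3\Lambda$, and use the coordinates $\xi,\eta$ of the corner $\alpha$. The hyperbola $\xi\eta=\theta_\alpha/3\Lambda$ is a timelike curve from the edge $\sigma_L\beta$ to the edge $\beta\sigma_U$. For a point on it, the rectangle $[0,\xi]\times[0,\eta]$ has invariant $3\Lambda$ at $\alpha$. Eq.~\eqref{area} gives $\Lambda a\le2\ln(3/2)$, and then eq.~\eqref{integral} gives $e^\phi\ge16/(9\theta_\alpha)$. Along the hyperbola $\diff\tau^2=e^\phi\xi\eta\,(\diff\ln\xi)^2$, so its proper time satisfies
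\be
\tau\ge\frac4{3\sqrt{3\Lambda}}\ln\frac{3\Lambda}{\theta_\alpha}
=\frac{4\kappa_-{\cal T}}{3\sqrt{3\Lambda}}+O(1).
\label{tau}
\ee

One might hope to avoid this growth by breaking the symmetry or by changing the topology of $\cal B$. For the volume, neither helps. We show that \emph{every} oriented and time-oriented filling has
\be
\int_{\cal B}{\cal G}\diff V=32\pi\big(\Theta+F_\alpha+F_\beta-2F_\sigma\big).
\label{Euler}
\ee

First, the integral does not depend on the filling. This follows from the transgression argument of the Chern-Gauss-Bonnet theorem \cite{AvezChern}. Fix a future-directed unit timelike field $n$ outside $\cal B$, and extend it over the filling. This is possible because the future cone is convex. The connection
\be
\nabla'_XY=\nabla_XY-(Y\cdot\nabla_Xn)\,n+(Y\cdot n)\,\nabla_Xn
\ee
preserves both the metric and $n$. Its curvature two-forms $R'^{ab}$ are therefore orthogonal to $n$, and its Euler form $\epsilon_{abcd}R'^{ab}\wedge R'^{cd}$ vanishes. By the Chern-Weil formula, the Euler forms of $\nabla$ and $\nabla'$ differ by the exterior derivative of a three-form built locally from the metric and $n$. So the integral in eq.~\eqref{Euler} is a boundary term, fixed by the exterior.

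We may then evaluate it on a spherical filling. With derivatives taken in the square, define
\be
J^a=\Box r\,\nabla^ar-\nabla^a\nabla^br\,\nabla_br .
\ee
Commuting derivatives gives $\nabla_aJ^a=2r^2(Q^2-N)-Kf$, and eq.~\eqref{G} becomes
\be
r^2{\cal G}=8(K+\nabla_aJ^a).
\ee
On the boundary $J^a=\frac12\nabla^aF(r)$. Hence
\be
\int\nabla_aJ^a\diff\mu=\iint\partial_u\partial_vF(r)\diff u\diff v=F_\alpha+F_\beta-2F_\sigma .
\ee
Using $\diff V=4\pi r^2\diff\mu$ and eq.~\eqref{total}, we obtain eq.~\eqref{Euler}. (The relation between the Euler integral and the surface gravity for the exterior of a stationary hole is discussed in \cite{AltasTekin}.) Since $F_\sigma<1$, every such filling obeys
\be
\mathrm{Vol}({\cal B})\,\sup_{\cal B}|{\cal G}|\ge32\pi(\Theta-2)=32\pi\kappa_-{\cal T}+O(1).
\label{vol}
\ee

The metric of Section~\ref{s:metric} shows that the linear rate cannot be improved. For a long bounce, $k-\bar k\to0$ and $f_1$ tends to a quadratic with zeros $r_-$ and $r_c$. Since $\vartheta$ stays between two positive constants, eq.~\eqref{closure} keeps $r_0$ away from both zeros. Near $r_-$ its left side would be too small. Near $r_c$ it would be too large, because $f_1(r_0)$ is then of order $r_c-r_0>r_1-r_0$. Therefore
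\be
\rho(r_1)-\rho(r_\sigma)=c/2=\rho(r_\sigma)/2+O(1).
\ee
A quadratic has opposite slopes at its two zeros, so
\be
\ln f_1=-|f_1'(r_c)|\,|\rho-\rho(r_\sigma)|+O(1).
\ee
Comparing $r_1$ with $r_\alpha$, where $\rho=0$, we find $\ln f_1(r_1)=\frac12\ln F_\alpha+O(1)$. Thus $r_1\to r_c$, $\ln\vartheta'=-\Theta/2+O(1)$ and $K_2\to-\theta_\beta/x^2$. In particular the small square is anti-de Sitter.

The corner invariants of the small square are $\vartheta$ and $\vartheta'$, so its total curvature is $2\ln(\vartheta'/\vartheta)=-\Theta+O(1)$. The de Sitter part carries the remaining $2\Theta+O(1)$. For $x=x_*$ this gives
\be
\mathrm{Area}({\cal B})=\big(3+o(1)\big)\,\kappa_-{\cal T}/\Lambda_* .
\ee
The four-volume is at most $4\pi r_\beta^2$ times the area, and smoothing changes both by arbitrarily small amounts. The volume is therefore $O({\cal T})$, with $\cal G$ bounded.

\section{Physical interpretation}
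\label{s:physics}

It has been known since \cite{HR} that the quantum region must reach outside the horizon. The threshold says how far. At given $r_\beta$ we have $\Lambda_*>\theta_\beta>F_\beta/(r_\beta-r_+)^2$, and the last value is approached as $r_\sigma\to r_+$. Let $d$ be the proper distance from the horizon to $\beta$ on a static slice. For $r_\beta-r_+\ll m$,
\be
\frac{F_\beta}{(r_\beta-r_+)^2}\simeq\frac4{d^2}.
\ee
Suppose that quantum gravity enforces $|K|\le\Lambda$, with $\Lambda$ above the value $\Lambda_0\le36/A$ already present on the boundary. In this approximation, a spherical transition can take place arbitrarily late if
\be
d>2/\sqrt\Lambda
\ee
and $r_\sigma$ is close enough to $r_+$. If $d<2/\sqrt\Lambda$, eq.~\eqref{maxT} puts an upper limit on the bounce time for each $r_\sigma$. For Planckian $\Lambda$ the critical distance is Planckian, whatever the mass.

The region can thus be thin and brief as seen from outside. It is not small inside. For $m^2\gg A$ we have $\kappa_-\simeq3(4m/A^2)^{1/3}$. At Planckian curvature, eq.~\eqref{tau} then says that $\cal B$ contains a worldline whose proper time is at least of order $(m/\sqrt A)^{1/3}\,{\cal T}$. This is longer than the whole life of the hole measured from far away.

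The cause is the inner horizon. The later the transition, the closer $\alpha$ lies to it, and the larger is the boost between the two edges that meet at $\alpha$. The curvature inside $\cal B$ has to undo this boost. If the inner horizon were a multiple zero of $F$, then $F_\alpha$ would decay as a power of $v_\alpha$, and $\Theta$ would grow only logarithmically.

\section{Horizons}
\label{s:horizons}

A sphere is trapped when $r_v<0<r_u$ and anti-trapped when $r_u<0<r_v$. In \cite{HRS} it was argued qualitatively that the two regions should close up inside $\cal B$ without meeting. For our metric this can be proved.

Let $W$ be any open neighborhood of the segment $r_-\le r\le r_+$ of the edge $\sigma_L\alpha$, and let $W'$ be one of the corresponding segment of $\alpha\sigma_U$. The segments do not reach $\alpha$, so $W$ and $W'$ can be taken small and disjoint. In the two patches of Section~\ref{s:metric}, both $r_u$ and $r_v$ are positive. Along the edges, the exterior geometry has $r_v>0$ outside $W$ and $r_u>0$ outside $W'$.

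Each smoothing step in Appendix B replaces $r_u$ and $r_v$ by convex combinations of their values on the two sides, up to an arbitrarily small error. By compactness, the final metric has $r_v>0$ outside $W$ and $r_u>0$ outside $W'$.

All the trapped spheres of $\cal B$ therefore lie in $W$, and all the anti-trapped ones lie in $W'$. The apparent horizons close up in these two neighborhoods. The rest of $\cal B$ is untrapped, and it connects the region where the star bounces to the exterior.

\section{Conclusions}

The tunneling region of the spacetime of \cite{HRS} admits a smooth metric for all values of the parameters. For long bounces its polynomial curvature invariants can be bounded uniformly in the bounce time, and under eq.~\eqref{Planck} uniformly in the mass as well. The least possible radial curvature converges to $\max\{\Lambda_0,\Lambda_*\}$. At bounded curvature, the least possible four-volume grows linearly with the bounce time.

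These results have limits. The threshold and the bound on proper time assume spherical symmetry. The constants in eqs.~\eqref{minarea}, \eqref{tau} and \eqref{vol} are not shown to be optimal. The smoothing layers are thickened null shells. We bound their polynomial invariants, but we do not bound uniformly the derivatives of the curvature, or its components in the frame of an observer who crosses them. Finally, our metric is not derived from an effective dynamics.

The lower bounds, on the other hand, do not depend on any dynamics. They constrain every effective theory that produces this exterior together with a smooth metric in $\cal B$. They also bear on the calculation of the transition amplitude. A real Lorentzian geometry of bounded curvature that interpolates the boundary data has a volume proportional at least to the age of the hole. It would be interesting to know whether a spin foam with a fixed number of vertices can capture this regime, and how evaporation changes it.

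\section*{Appendix A: The original interpolation}

In the coordinates of \cite{HRS}, Section VII, the metric in $\cal B$ has the form \eqref{null} with
\be
\begin{split}
2r_*(r)&=u+v+S(u)R(v)+S(v)R(u),\\
g&=F(r)\,[1+S(u)R'(v)]\,[1+S(v)R'(u)].
\end{split}
\label{HRSmetric}
\ee
The step function $S$ decreases from $1$ to $0$ across the square. The function $R$ vanishes with its derivatives at the ends of the interval. Near an interior point $v_+$ it equals $\kappa_+^{-1}\ln w$ plus a $C^2$ function, where $w=|v-v_+|$. (We take the smoothness order $n$ of \cite{HRS} to be at least two.)

Fix $u$ slightly inside the inner edge. Then $0<S(u)<1$ and $S'(u)\ne0$, and the last factor of $g$ is nonzero at $v_+$. As $w\to0$ we have $r_*\to-\infty$, so $r\to r_+$ on any branch of $r_*$. Up to factors bounded above and below,
\be
|F|\asymp e^{2\kappa_+r_*}\asymp w^{S(u)},\qquad|g|\asymp w^{S(u)-1}.
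\ee
The logarithms of the two brackets in eq.~\eqref{HRSmetric} have bounded mixed derivatives. The remaining factor gives
\be
\begin{split}
\partial_u\partial_v\ln|F|&=F'\,\partial_u\partial_vr_*+FF''\,\partial_ur_*\,\partial_vr_*\\
&=\frac{S'(u)}{v-v_+}+O\big(w^{S(u)-1}|\ln w|\big).
\end{split}
\ee
By eq.~\eqref{KPQN},
\be
|K|\asymp w^{-S(u)}\to\infty .
\ee
The affine distance $\int|g|\diff v$ to $v=v_+$ is finite. Since $K$ is a scalar, this is a curvature singularity, and no change of coordinates removes it. Outside $\cal B$, where $S$ equals $0$ or $1$, the problem does not arise.

\section*{Appendix B: Smoothing}

The whole procedure rests on one operation. Let $(g^\pm,r^\pm)$ be two smooth pairs, defined for $u$ in a compact interval and small $v\ge0$. Suppose that they agree on $v=0$, and that $r$ is affine along this line. Given $\epsilon>0$ and any small enough $v_0$, we construct a smooth pair $(g,r)$ that equals $(g^-,r^-)$ near $v=0$ and $(g^+,r^+)$ near $v=v_0$. It has the following properties on $0\le v\le v_0$.
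\begin{enumerate}
\item[(i)] Each of $g,r,r_u,r_v,K,P,Q$ is within $\epsilon$ of a convex combination of its values for the two pairs, and $|N|<\epsilon$.
\item[(ii)] On a line of constant $u$ where the two pairs coincide, the new pair coincides with them.
\item[(iii)] If $r^+$ and $r^-$ are affine along a line of constant $u$ and have the same $r_v$ at $v=0$, then $r$ is affine along that line.
\end{enumerate}

We use a logarithmic cutoff, as in the local flexibility arguments of \cite{BH}. Let $h$ be a smooth step that rises from $0$ at $-2$ to $1$ at $-1$. For small $\gamma>0$, set $\chi(v)=h(\gamma\ln(v/v_0))$. Then $v\chi'$ and $v^2\chi''$ are $O(\gamma)$. Write
\be
\langle X\rangle=(1-\chi)X^-+\chi X^+,\qquad[X]=X^+-X^- .
\ee
With $\lambda^\pm=\int_0^vg^\pm\diff v$, define
\be
r=\langle r\rangle,\qquad g=\partial_v\langle\lambda\rangle .
\ee
Property (ii) is immediate. Under the hypothesis of (iii), $r^\pm=r(u,0)+\omega\lambda^\pm$ with the same $\omega$. Hence $r_v=\omega g$, which proves (iii).

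For (i), note that $[r]$ and $[g]$ are $O(v)$ and that $[\lambda]=O(v^2)$. The same holds for their $u$ derivatives. All constants here are independent of $\gamma$ and $v_0$. Therefore $g,g_u,r,r_u,r_{uu}$ differ by $O(v)$ from their common values on $v=0$. Moreover
\be
\begin{split}
r_v&=\langle r_v\rangle+\chi'[r]=\langle r_v\rangle+O(\gamma),\\
g_v&=\langle g_v\rangle+2\chi'[g]+\chi''[\lambda]=\langle g_v\rangle+O(\gamma),
\end{split}
\ee
and the same estimates hold for $r_{uv}$ and $g_{uv}$. Now $K,P,Q$ are affine functions of $r_v,g_v,r_{uv},g_{uv}$, with coefficients that depend only on $g,g_u,r,r_u$. So they equal $\langle K\rangle,\langle P\rangle,\langle Q\rangle$ up to $O(\gamma+v_0)$.

The second derivative $r_{vv}$ is large: $r_{;vv}=O(1+\gamma/v)$. But $r_{;uu}=O(v)$, because $r$ is affine along $v=0$. Hence $N=O(\gamma+v_0)$. Taking $\gamma$ and $v_0$ small proves (i). The operation works equally with $u$ and $v$ exchanged, and on either side of a line.

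\emph{The seams.} Apply the operation along $v=c$, for $c\le u\le D$. The minus pair is the de Sitter metric, which is defined on the whole square, and the plus pair is that of the small square. By (ii), nothing changes on $u=c$. By (iii), $r$ remains affine along $u=D$.

Next apply it along $u=c$, for $c\le v\le D$, with the de Sitter metric as the minus pair and the result of the first step as the plus pair. These coincide for $v$ near $c$, so that part is unchanged. By (iii), $r$ remains affine along $v=D$. The new pair equals the de Sitter one near both seams. It therefore extends to a smooth admissible pair on the whole square.

\emph{One edge.} Take an admissible pair and consider the edge $v=0$. The other edges are treated in the same way. In Eddington-Finkelstein form, the exterior metric is $-F\diff v^2+2\diff v\diff r+r^2\diff\Omega^2$. It is regular around the ingoing ray $v=0$, including at the horizons. Labeling the outgoing rays by $u$ puts it in the form \eqref{null}, with $g=2r_u$. We use this as the minus pair.

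Choose $u$ so that $r$ agrees with the given pair on the edge, and rescale $v$ so that $g$ agrees at one end. Since $r$ is affine for both pairs, $g$ agrees on the whole edge. Since $f$ agrees at the two ends, so does $r_v$. The operation now gives a pair that equals the exterior geometry near the edge. By (iii), it is still admissible.

\emph{The corners.} Treating one edge can spoil its neighbors near the corners, so we proceed in three rounds.

First treat $v=0$ and $v=D$. Near these two edges, the ingoing rays now join radii on $u=D$ to radii on $u=0$ exactly as they do in the exterior geometry.

Then treat $u=0$ and $u=D$. This does not change $r$ on those two edges, so the correspondence of radii persists. The pair now equals the exterior geometry near $u=0$ and $u=D$.

Finally treat $v=0$ and $v=D$ again. This time choose the coordinate $v$ of the minus pair so that $r$ agrees along $u=0$. By the correspondence of radii, it also agrees along $u=D$. Near a corner, where $F\ne0$, the exterior geometry is determined by the values of $r$ on the two edges. Indeed $r_*$ is the sum of a function of $u$ and a function of $v$, and $g=4r_ur_v/F$. The two pairs therefore coincide near both ends of the strip, and by (ii) nothing changes there.

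The final pair equals the exterior geometry near the entire boundary of the square, so it is a smooth filling. We have used the operation at most eight times, choosing $\gamma$ and $v_0$ at each step after the previous step was fixed. By (i), the accumulated error is as small as we wish. This gives the bounds used in Sections~\ref{s:metric} and \ref{s:horizons}.

\end{document}
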